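\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\yang}{\mathcal{Y}}

\title{Exact charge fluctuations and parity order\\ for the one-dimensional Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the variance of the particle number in a long interval of the half-filled Hubbard chain at zero temperature. It equals the magnitude of the kinetic energy per bond divided by the repulsion $U$. We also prove that the chain has long-range parity order. Both results hold for every $U>0$ and every magnetization, with boundary conditions averaged over a window of fluxes. They extend to periodic boundary conditions whenever there is a charge gap. The proofs use a conserved charge of Yangian type and need no Bethe ansatz.
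\end{abstract}

\section{Introduction}

The one-dimensional Hubbard model is the standard solvable example of a Mott insulator \cite{LW,Book}. Its algebraic structure is well developed. Shastry's R-matrix \cite{Shastry} is governed by the centrally extended $\mathfrak{su}(2|2)$ superalgebra \cite{Beisert}, and Beisert, de Leeuw and Nag showed how to obtain its bound state R-matrices by fusion \cite{BLN}. On the infinite line, the two $\mathfrak{su}(2)$ symmetries extend to Yangians \cite{UK}.

Much less is known about ground state correlations at finite coupling. Beyond derivatives of eigenvalues, such as the double occupancy, one relies largely on field theory and numerics. This applies even to two basic signatures of the insulator. Let $Q_\ell$ be the number of electrons on $\ell$ consecutive sites minus $\ell$. For free electrons $\ev{Q_\ell^2}$ grows like $\log\ell$, while in an insulator it should saturate \cite{Song}. Likewise, the parity $\ev{(-1)^{Q_\ell}}$ decays for free electrons, while in a Mott insulator it should not. Parity order was proposed and observed for bosons \cite{Berg,Endres}. For the Hubbard chain, Montorsi and Roncaglia predicted it at all $U>0$ on the basis of bosonization and numerics \cite{MR}. On the rigorous side, Grover recently proved a charge gap for $U>4(1+\sqrt2)$ \cite{Grover}.

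In this paper we treat both quantities at all $U>0$. With $-t$ the kinetic energy per bond, we prove
\begin{equation}\label{eq:main}
\lim_{\ell\to\infty}\ev{Q_\ell^2}=\frac{t}{U},
\qquad\qquad
\inf_{\ell}\,\ev{(-1)^{Q_\ell}}>0 .
\end{equation}
To our knowledge the first relation has not been noticed before. Inserting the Lieb--Wu energy at zero magnetization turns it into
\begin{equation}\label{eq:bessel}
\lim_{\ell\to\infty}\ev{Q_\ell^2}
=\int_0^\infty dz\,\frac{z\,\bigl(J_0(z)^2+J_1(z)^2\bigr)}{2\cosh^2(Uz/4)}\,.
\end{equation}

The idea is as follows. A ring with magnetic flux has a conserved charge whose flux derivative is the difference between the kinetic energy and a charge fluctuation. By Lieb's spin reflection positivity \cite{Lieb}, the ground state meets no level crossing as the flux varies. This forces the difference to integrate to zero. Averaging over the flux is familiar from the quantum Hall effect \cite{NTW}.

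The plan is the following. In Section~\ref{sec:flux} we state the results and derive the sum rule on a finite ring. Section~\ref{sec:infinite} draws its consequences for the infinite chain. We compute the variance in Section~\ref{sec:variance} and establish parity order in Section~\ref{sec:parity}. Section~\ref{sec:further} covers other boundary conditions and contains a conjecture for the full distribution of $Q_\ell$.

\section{Flux averaging}\label{sec:flux}

\subsection{Model and results}

Consider a ring of even length $L\geq4$ with flux $\phi$. We define the fermions for all $j\in\mathbb{Z}$ by $c_{j+L,\sigma}=e^{\ii\phi}c_{j\sigma}$, and set
\begin{equation}
q_j=n_{j\up}+n_{j\dn}-1,\qquad
K_j=\sum_\sigma c^\dagger_{j+1,\sigma}c_{j\sigma},\qquad
T_j=K_j+K_j^\dagger,\qquad
I_j=\ii(K_j-K_j^\dagger).
\end{equation}
The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^L\Bigl(-T_j+\frac U2\,q_j^2\Bigr),\qquad U>0 .
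\end{equation}
We work at half filling, in the sector $N_\up=M$, $N_\dn=L-M$ with $0<M<L$. There the interaction equals $U\sum_j n_{j\up}n_{j\dn}$. We will see that the sector has a unique normalized ground state $\Phi$, and we write $\ev{\,\cdot\,}$ for its expectation values.

The $\eta$-pairing generators \cite{Yang}
\begin{equation}
\eta_j^+=(-1)^jc^\dagger_{j\up}c^\dagger_{j\dn},\qquad
\eta_j^-=(\eta_j^+)^\dagger,\qquad
[\eta_j^+,\eta_j^-]=q_j
\end{equation}
span an $\mathfrak{su}(2)$ on each site, and $\eta^-_{j+L}=e^{2\ii\phi}\eta_j^-$. We abbreviate
\begin{equation}
\eta^\pm=\sum_{j=1}^L\eta_j^\pm,\qquad
\eta^\pm(f)=\sum_jf_j\eta^\pm_j,\qquad
q(f)=\sum_jf_jq_j,\qquad
Q_\ell=\sum_{j=1}^\ell q_j ,
\end{equation}
and $\nabla f_j=f_{j+1}-f_j$. Norms of sequences are $\ell^2$ norms.

\paragraph{Limit states.}
Take any sequence of rings with $L\to\infty$ and any sectors $M_L$. Take probability densities $p_L$ on $(0,\pi)$ bounded by a common constant $p_*$. By a \emph{flux-averaged ground state} we mean a limit
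\begin{equation}\label{eq:omega}
\omega(O)=\lim_{L\to\infty}\int_0^\pi d\phi\,p_L(\phi)\,\ev{O},
\end{equation}
taken for all local operators $O$. Such limits exist along subsequences, by compactness. The flux may be confined to an arbitrarily narrow fixed window. The state $\omega$ is a ground state of the infinite chain. It is invariant under translations and global gauge transformations, and $\omega(q_j)=0$. We put $t=\omega(T_0)$.

\paragraph{Theorem 1.}
\emph{For every $U>0$ and every flux-averaged ground state,}
\begin{equation}
\omega(Q_\ell^2)\leq\frac{2t}{U}\quad\text{\emph{for all }}\ell,
\qquad\qquad
\lim_{\ell\to\infty}\omega(Q_\ell^2)=\frac tU\,.
\end{equation}

\paragraph{Theorem 2.}
\emph{For every $U>0$ and every flux-averaged ground state there is a $c>0$ such that}
\begin{equation}
\omega\bigl(e^{\ii\alpha Q_\ell}\bigr)\geq c
\qquad\text{\emph{for all }}\ell\geq1,\ \alpha\in\mathbb{R}.
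\end{equation}

Parity order is the case $\alpha=\pi$. The particle-hole transformation below maps both theorems to the attractive chain at arbitrary density. There $q_j$ becomes $n_{j\up}-n_{j\dn}$ and the flux couples to the spin. This gives the spin parity order that was also predicted in \cite{MR}.

\subsection{Positivity}\label{sec:pos}

We need results of Lieb \cite{Lieb} and of Kubo and Kishi \cite{KK}. We repeat their arguments to show that they apply at every flux.

\paragraph{Matrix form.}
Put $d_j=(-1)^jc^\dagger_{j\dn}$. Our sector contains $M$ fermions of type $c_\up$ and $M$ of type $d$, and their hopping matrices are complex conjugates. A state is therefore a square matrix $X$, whose rows and columns are labelled by $M$-element subsets of the ring. The inner product is $\tr X^\dagger X'$.

Let $\mathsf{k}$ be the Hermitian hopping Hamiltonian of the up spins. Let $\nu_j$ be their occupation numbers and $\sigma_j=1-2\nu_j$. Then
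\begin{equation}\label{eq:matrix}
q_jX=[\nu_j,X],\qquad
\Pi_jX:=e^{\ii\pi q_j}X=\sigma_jX\sigma_j,\qquad
HX=\mathsf{k}X+X\mathsf{k}+\frac U4\sum_j(1-\Pi_j)X .
\end{equation}

\paragraph{Uniqueness.}
Since $H$ commutes with $X\mapsto X^\dagger$, the ground space is spanned by Hermitian matrices. For these, $\tr(X\sigma_jX\sigma_j)\leq\tr(|X|\sigma_j|X|\sigma_j)$. Hence if $X$ is in the ground space, so is $X'=|X|-X\geq0$.

Suppose $X'v=0$. Taking the expectation of the eigenvalue equation in $v$ gives $X'\sigma_jv=0$ for all $j$. Applying the equation to $v$ then gives $X'\mathsf{k}v=0$. The $\sigma_j$ generate all diagonal matrices and $\mathsf{k}$ connects all configurations, so $X'$ is zero or positive definite. Thus every Hermitian ground state is definite. Two definite matrices cannot be orthogonal, so the ground state is unique. We choose $\Phi>0$; it depends smoothly on $\phi$.

\paragraph{Bound on fluctuations.}
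For any $X$ let $X_1=(XX^\dagger)^{1/2}$ and $X_2=(X^\dagger X)^{1/2}$. For Hermitian $A$ and $B$, the singular value decomposition of $X$ gives $2|\tr X^\dagger AXB|\leq\tr(X_1A)^2+\tr(X_2B)^2$. Therefore
\begin{equation}
\|AX-XB\|^2\geq\tfrac12\|[A,X_1]\|^2+\tfrac12\|[B,X_2]\|^2 .
\end{equation}
Take $A=\nu_j+f_j/U$ and $B=\nu_j$ with $f$ real. The hopping energy of $X$ is the mean of those of $X_1$ and $X_2$. We obtain $H+q(f)\geq E-\|f\|^2/2U$, where $E$ is the ground state energy. Second order perturbation theory and a double commutator yield, respectively,
\begin{equation}
\ev{q(f)(H-E)^{-1}q(f)}\leq\frac{\|f\|^2}{2U},\qquad
\ev{q(f)(H-E)q(f)}=\frac12\sum_j(\nabla f_j)^2\ev{T_j}\leq4\|f\|^2 .
\end{equation}
Here we used $\|T_j\|=2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:KK}
\ev{q(f)^2}\leq\sqrt{2/U}\;\|f\|^2 .
\end{equation}

\subsection{The conserved charge}

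For $0<\phi<\pi$ define the Hermitian operator
\begin{equation}\label{eq:Y}
\yang=\sum_{j=1}^LI_j+U\sum_{i,j=1}^L\gamma(i-j)\,\eta_i^+\eta_j^-,
\qquad
\gamma(r)=\cot\phi+\ii\sgn r\quad(|r|<L).
\end{equation}
Without the term $\cot\phi$ this is a level-one Yangian generator of Uglov and Korepin \cite{UK}. The extra term makes it a symmetry of the finite ring.

\paragraph{Conservation.}
Let us show that $[H,\yang]=0$. The function $\gamma$ extends consistently to $\mathbb{Z}$ by $\gamma(r+L)=e^{2\ii\phi}\gamma(r)$. The summand in \eqref{eq:Y} is then periodic in $i$ and in $j$, so we may sum by parts. Put
\begin{equation}
\beta_j^+=(-1)^j\bigl(c^\dagger_{j+1,\up}c^\dagger_{j\dn}+c^\dagger_{j\up}c^\dagger_{j+1,\dn}\bigr),
\qquad \beta_j^-=(\beta_j^+)^\dagger .
\end{equation}
The anticommutation relations give
\begin{align}
[H,\eta_j^\pm]&=\pm(\beta^\pm_{j-1}-\beta^\pm_j),\label{eq:cont}\\
D_j:=\beta_j^+(\eta_j^-+\eta_{j+1}^-)+\text{h.c.}
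&=\sum_\sigma\bigl(c^\dagger_{j+1,\sigma}c_{j\sigma}+\text{h.c.}\bigr)(n_{j,-\sigma}-n_{j+1,-\sigma}),\\
\Bigl[\frac U2\sum_iq_i^2,\,I_j\Bigr]&=-\ii UD_j .\label{eq:int}
\end{align}
The total current commutes with the hopping term, so $[H,\sum_jI_j]=-\ii U\sum_jD_j$.

Within the period $-1\leq r\leq L-2$, the difference $\nabla\gamma(r)$ equals $\ii$ at $r=-1,0$ and vanishes otherwise. By \eqref{eq:cont}, the commutator of $H$ with the double sum in \eqref{eq:Y} is
\begin{equation}\label{eq:bilocal}
\sum_{i,j}\Bigl(\nabla\gamma(i-j)\,\beta_i^+\eta_j^-+\nabla\gamma(i-j-1)\,\eta_i^+\beta_j^-\Bigr)=\ii\sum_jD_j .
\end{equation}
The two contributions cancel. As $\yang$ preserves the sector and $\Phi$ is unique, we have $\yang\Phi=y(\phi)\Phi$.

\paragraph{Sum rule.}
Introduce the vectors
\begin{equation}\label{eq:h}
h_j=\frac{1}{e^{2\ii\phi}-1}\sum_{m=j+1}^{j+L}\eta_m^-\,\Phi .
\end{equation}
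Their norm is $\|\eta^-\Phi\|/(2\sin\phi)$ for every $j$, by translation symmetry. Comparing coefficients shows that
\begin{equation}\label{eq:hrel}
\eta_j^-\Phi=h_j-h_{j-1},\qquad
\sum_{j=1}^L\gamma(i-j)\,\eta_j^-\Phi=\ii\,(h_i+h_{i-1}).
\end{equation}
At fixed $c_1,\dots,c_L$, the flux enters $\yang$ only through $\cot\phi$ and $I_L$, and $\partial_\phi I_L=T_L$. The Hellmann--Feynman theorem gives
\begin{equation}\label{eq:HF}
y'(\phi)=\ev{T_0}-4U\|h_0\|^2 .
\end{equation}

We claim that $y$ tends to zero at both ends of $(0,\pi)$. At $\phi=0,\pi$ the operators $\eta^\pm$ commute with $H$ by \eqref{eq:cont}, so $\Phi$ is an eigenvector of $\eta^+\eta^-$. The unit matrix describes a state without doubly occupied sites, which $\eta^-$ annihilates. Its overlap with $\Phi$ is $\tr\Phi>0$, and hence $\eta^-\Phi=0$. By smoothness, $\cot\phi\,\|\eta^-\Phi\|^2$ tends to zero at both ends. The rest of $\yang$ is continuous in $\phi$. At $\phi=0,\pi$ it is a purely imaginary Hermitian matrix in the occupation basis, while $\Phi$ is real. Its expectation value therefore vanishes, which proves the claim.

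Integrating \eqref{eq:HF}, we find an exact identity for every finite ring:
\begin{equation}\label{eq:sumrule}
4U\int_0^\pi d\phi\,\|h_0\|^2=\int_0^\pi d\phi\,\ev{T_0}.
\end{equation}
In particular,
\begin{equation}\label{eq:hbound}
\int_0^\pi d\phi\,p_L(\phi)\,\|h_0\|^2\leq\frac{\pi p_*}{2U}=:C_0^2 .
\end{equation}

\section{The infinite chain}\label{sec:infinite}

We pass to the GNS representation of $\omega$, with cyclic vector $\Omega$. Let $V$ be the unitary that fixes $\Omega$ and implements $c_{j\sigma}\mapsto\ii c_{j+1,\sigma}$. It shifts $q_j$, $T_j$ and $\eta_j^\pm$ by one site.

\subsection{Bounded fluctuations}\label{sec:bounded}

\paragraph{Height vectors.}
By \eqref{eq:hrel} and \eqref{eq:hbound}, we have $\|\sum_{j=1}^\ell\eta_j^-\Omega\|\leq2C_0$ for all $\ell$. It is a standard fact that such a sequence is a gradient, cf.\ \cite{AGL}. Indeed, let $\rho$ be the spectral measure of $V$ in the vector $\eta_0^-\Omega$. Then
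\begin{equation}
\int d\rho(k)\,\frac{\sin^2(\ell k/2)}{\sin^2(k/2)}\leq4C_0^2 .
\end{equation}
So $\rho$ has no atom at $k=0$. Averaging over $\ell$ and using Fatou's lemma shows that $\sin^{-2}(k/2)$ is integrable. We can thus define $\xi=(1-V^{-1})^{-1}\eta_0^-\Omega$, orthogonal to all $V$-invariant vectors. With $\xi_j=V^j\xi$,
\begin{equation}\label{eq:xi}
\eta_j^-\Omega=\xi_j-\xi_{j-1},\qquad
\eta^-(f)\,\Omega=-\sum_j\nabla f_j\,\xi_j .
\end{equation}
The mean ergodic theorem gives
\begin{equation}
\epsilon_R:=\Bigl\|\frac1R\sum_{j=1}^R\xi_j\Bigr\|\longrightarrow0\qquad(R\to\infty).
\end{equation}
It follows that $\xi$ can be approximated using local operators:
\begin{equation}\label{eq:An}
A_n=\frac1n\sum_{m=1}^n\;\sum_{i=1-m}^{0}\eta_i^-,\qquad
\|A_n\Omega-\xi\|=\epsilon_n .
\end{equation}

\paragraph{Symmetry.}
Call $f$ an \emph{$R$-trapezoid} if it rises linearly from $0$ to $1$ in $R$ steps, equals $1$ on an interval, and falls linearly to $0$ in $R$ steps. Since $\omega(q_j)=0$, the vectors $\eta^\pm(f)\Omega$ have equal norms. By \eqref{eq:xi},
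\begin{equation}\label{eq:trap}
\|\eta^\pm(f)\,\Omega\|\leq2\epsilon_R ,
\end{equation}
whatever the length of the plateau.

For a local operator $O$ supported in the plateau, $[\eta^\pm(f),O]$ does not depend on $f$. Letting $R\to\infty$ shows that its expectation value is zero. Thus $\omega$ is invariant under the $\eta$-pairing $SU(2)$, although the flux breaks this symmetry on finite rings. In particular,
\begin{equation}\label{eq:su2}
\omega(q_iq_j)=2\,\omega(\eta_i^+\eta_j^-),
\qquad\text{and}\qquad
\|q(f)\,\Omega\|\leq3\epsilon_R\ \text{ for $R$-trapezoids}.
\end{equation}

\paragraph{Saturation.}
Equations \eqref{eq:xi} and \eqref{eq:su2} give $\omega(Q_\ell^2)=2\|\xi_\ell-\xi_0\|^2$. By \eqref{eq:KK} and \eqref{eq:su2}, the measure $\rho$ has a bounded density. The spectral measure of $\xi$ is therefore absolutely continuous, and $\ev{\xi_0,\xi_\ell}\to0$ by the Riemann--Lebesgue lemma. Hence
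\begin{equation}\label{eq:sat}
\omega(Q_\ell^2)\leq8\|\xi\|^2,\qquad
\lim_{\ell\to\infty}\omega(Q_\ell^2)=4\|\xi\|^2 .
\end{equation}

\subsection{Large gauge transformations}

Consider the following twist operator, of Lieb--Schultz--Mattis type \cite{LSM}:
\begin{equation}\label{eq:W}
W=e^{\ii q(\theta)},\qquad
\theta_j=\begin{cases}j\delta,&0\leq j\leq R,\\0,&\text{otherwise},\end{cases}
\qquad \delta=\frac{4\pi}{R}.
\end{equation}
We claim that
\begin{equation}\label{eq:Wone}
\|(W-1)\Omega\|\leq12\pi\epsilon_R .
\end{equation}

To prove this, write $W=Z^2$ with $Z=e^{\ii q(\theta)/2}$. Let $Z'$ be a translate of $Z$ by at least $R$ sites to the right. Since $e^{2\pi\ii q_j}=1$, we have $Z'^{-1}Z=e^{2\pi\ii q(f)}$ for an $R$-trapezoid $f$. Thus $\|(Z-Z')\Omega\|\leq6\pi\epsilon_R$ by \eqref{eq:su2}.

Next let $g$ be an $R'$-trapezoid whose plateau contains $[1,R]$, and put
\begin{equation}
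G=\exp\Bigl(\frac\pi2\bigl(\eta^+(g)-\eta^-(g)\bigr)\Bigr).
\end{equation}
This unitary reverses $q_j$ on the plateau, so $GZG^{-1}=Z^{-1}$. We place $Z'$ beyond the support of $g$, so that it commutes with $G$. By \eqref{eq:trap}, $\|(G^{-1}-1)\Omega\|\leq2\pi\epsilon_{R'}$, and therefore
\begin{equation}
\|(Z^{-1}-Z')\Omega\|=\|(Z-Z')G^{-1}\Omega\|\leq6\pi\epsilon_R+4\pi\epsilon_{R'} .
\end{equation}
Adding the two estimates and letting $R'\to\infty$ gives $\|(Z-Z^{-1})\Omega\|\leq12\pi\epsilon_R$, which is \eqref{eq:Wone}.

\section{The number variance}\label{sec:variance}

By \eqref{eq:sat}, Theorem~1 follows from the identity
\begin{equation}\label{eq:key}
t=4U\|\xi\|^2 .
\end{equation}
We cannot simply take the limit of \eqref{eq:sumrule}, because part of the norm of $h_0$ might escape to infinite wavelength. Instead we use that $\ev{[\yang,W]}=0$, which holds since $\Phi$ is an eigenvector of $\yang$.

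\subsection{Ward identity}

\paragraph{Finite ring.}
Place $W$ on a ring with $L>R$. Conjugation by $W$ multiplies $K_j$ by $e^{\ii\delta}$ for $0\leq j<R$ and fixes the other bonds. Hence
\begin{equation}
\sum_{j=1}^L[I_j,W]=\delta\sum_{j=0}^{R-1}T_jW+O(1/R)
\end{equation}
in operator norm, uniformly in $L$ and $\phi$.

For the double sum, put $u_j=e^{2\ii\theta_j}-1$, which vanishes unless $0<j<R$. We have $W\eta_j^\pm W^\dagger=e^{\pm2\ii\theta_j}\eta_j^\pm$ and $\overline{\gamma(r)}=\gamma(-r)$. Using \eqref{eq:hrel},
\begin{align}
\sum_{i,j}\gamma(i-j)\ev{[\eta_i^+\eta_j^-,W]}
&=\sum_{i,j}\gamma(i-j)(u_j-u_i)\,\ev{\eta_i^-\Phi,W\eta_j^-\Phi}\nonumber\\
&=-\ii\sum_ju_j\,\ev{h_j+h_{j-1},W(h_j-h_{j-1})}\nonumber\\
&\quad-\ii\sum_ju_j\,\ev{h_j-h_{j-1},W(h_j+h_{j-1})}\nonumber\\
&=2\ii\sum_{j=0}^{R-1}\nabla u_j\,\ev{h_j,Wh_j}.
\end{align}
We arrive at
\begin{equation}\label{eq:ward}
\sum_{j=0}^{R-1}\Bigl(\delta\,\ev{T_jW}+2\ii U\,\nabla u_j\,\ev{h_j,Wh_j}\Bigr)=O(1/R).
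\end{equation}

\paragraph{Infinite volume.}
For $j\geq0$ we split $h_j$ into a constant part and a local part,
\begin{equation}
h_j=\bar h+\Bigl(A_n+\sum_{i=1}^j\eta_i^-\Bigr)\Phi,
\qquad
\bar h=\frac1n\sum_{m=1}^nh_{-m},\qquad\|\bar h\|\leq\|h_0\| .
\end{equation}
The term quadratic in $\bar h$ drops out of \eqref{eq:ward}, because $\sum_j\nabla u_j=0$. After summation by parts, the terms linear in $\bar h$ are bounded by
\begin{equation}
2U\|h_0\|\bigl(\|\eta^-(u)\Phi\|+\|\eta^-(u^*)\Phi\|\bigr).
\end{equation}
All other terms are expectation values of local operators. We average over the flux, using \eqref{eq:hbound} and the Cauchy--Schwarz inequality. We then let $L\to\infty$ and afterwards $n\to\infty$. The result is
\begin{multline}\label{eq:ward2}
\Bigl|\sum_{j=0}^{R-1}\Bigl(\delta\,\omega(T_jW)+2\ii U\,\nabla u_j\,\ev{\xi_j,W\xi_j}\Bigr)\Bigr|\\
\leq2UC_0\bigl(\|\eta^-(u)\Omega\|+\|\eta^-(u^*)\Omega\|\bigr)+O(1/R).
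\end{multline}

\paragraph{Slow twist.}
Finally let $R\to\infty$. By \eqref{eq:xi},
\begin{equation}
\eta^-(u)\,\Omega=-(e^{2\ii\delta}-1)\sum_{j=0}^{R-1}e^{2\ii j\delta}\,V^j\xi .
\end{equation}
This function of $V$ is bounded by $8\pi$ and tends to zero pointwise for $V\neq1$. By dominated convergence the vector tends to zero. The same holds for $u^*$, so the right-hand side of \eqref{eq:ward2} vanishes in the limit.

On the left-hand side, $\omega(T_jW)\to t$ uniformly in $j$, by \eqref{eq:Wone}. Moreover $|e^{2\ii\theta_i}-e^{2\ii\theta_j}|\leq2\delta|i-j|$ for all $i,j$. For fixed $n$, the translates $A_{n,j}=V^jA_nV^{-j}$ therefore obey
\begin{equation}
e^{2\ii\theta_j}\,WA_{n,j}=A_{n,j}W+O(1/R)
\end{equation}
uniformly in $j$. Together with \eqref{eq:An} and \eqref{eq:Wone}, this shows that $e^{2\ii\theta_j}\ev{\xi_j,W\xi_j}\to\|\xi\|^2$ uniformly in $j$. Since $\nabla u_j=(2\ii\delta+O(\delta^2))\,e^{2\ii\theta_j}$, the sum in \eqref{eq:ward2} converges to $4\pi(t-4U\|\xi\|^2)$. This proves \eqref{eq:key} and Theorem~1.

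\subsection{Explicit form}

For $M=L/2$ the state $\omega$ has the ground state energy density $e(U)$. The variational principle gives $t=Ue'(U)-e(U)$ wherever $e$ is differentiable. At this point, and only to evaluate $t$, we quote the Bethe ansatz result of Lieb and Wu \cite{LW}; see \cite{Goldbaum} for its mathematical status:
\begin{equation}
e(U)=-4\int_0^\infty\frac{dz}{z}\,\frac{J_0(z)J_1(z)}{1+e^{Uz/2}}\,.
\end{equation}
It yields
\begin{equation}
\frac tU=\int_0^\infty dz\,J_0J_1\biggl[\frac{4}{Uz\,(1+e^{Uz/2})}+\frac{1}{2\cosh^2(Uz/4)}\biggr].
\end{equation}
The function $J_0J_1/z$ is the derivative of $z(J_0^2+J_1^2)-J_0J_1$. Integrating the first term by parts gives \eqref{eq:bessel}. The saturated variance behaves as $4/(\pi U)$ at weak coupling and as $8\log2/U^2$ at strong coupling.

\section{Parity order}\label{sec:parity}

A string with smooth ends has expectation value close to one, by \eqref{eq:su2}. We now show that making the ends sharp cannot destroy it.

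\subsection{A comparison inequality}

We return to a finite ring and to the matrix form \eqref{eq:matrix}. For any real profile $\theta$, put $v_\theta=e^{\ii\sum_j\theta_j\nu_j}$. The state $X=e^{\ii q(\theta)}\Phi$ is the positive matrix $v_\theta\Phi v_\theta^\dagger$, and
\begin{equation}\label{eq:S}
S(\theta):=\ev{e^{\ii q(\theta)}}=\bigl\|\Phi^{1/2}v_\theta\Phi^{1/2}\bigr\|^2\in[0,1].
\end{equation}
Let $1_A$ denote the indicator function of a set of sites. We claim that for every site $j$,
\begin{equation}\label{eq:cubic}
S(\theta)\geq\frac{U}{32\,b}\,S(\theta+\pi1_{\{j\}})^3,
\qquad
b=\frac U2+2\sum_i\bigl|e^{\ii\theta_{i+1}}-e^{\ii\theta_i}\bigr| .
\end{equation}

To see this, remove the interaction at site $j$ by defining
\begin{equation}
\tilde H=H-E+\frac U4(1+\Pi_j)\geq0 .
\end{equation}
By \eqref{eq:matrix} and the Trotter formula, $e^{-s\tilde H}$ maps positive matrices to positive matrices. Conjugation by $e^{\ii q(\theta)}$ changes $T_i$ by an operator of norm $2|e^{\ii\theta_{i+1}}-e^{\ii\theta_i}|$, so $\ev{X,\tilde HX}\leq b$. As $(1-e^{-x})^2\leq x$ for $x\geq0$, this implies $\|(1-e^{-s\tilde H})X\|\leq\sqrt{sb}$. Furthermore,
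\begin{equation}
-\frac{d}{ds}\ev{\Phi,e^{-s\tilde H}X}=\frac U4\,\ev{(1+\Pi_j)\Phi,e^{-s\tilde H}X}.
\end{equation}
The inner product of two positive matrices is non-negative. We integrate over $0\leq s\leq\tau$ and drop two such terms. With $S'=\ev{\Pi_j\Phi,X}=S(\theta+\pi1_{\{j\}})$, we get
\begin{equation}
S(\theta)\geq\frac U4\int_0^\tau ds\,\ev{\Pi_j\Phi,e^{-s\tilde H}X}
\geq\frac{U\tau}{4}\bigl(S'-\sqrt{\tau b}\,\bigr).
\end{equation}
The choice $\tau=S'^2/4b$ gives \eqref{eq:cubic}.

\subsection{Sharp strings}

It suffices to take $|\alpha|\leq\pi$. Fix $R$ with $3\pi\epsilon_R\leq\frac12$. Let $\theta=\alpha1_{[1,\ell]}$, and let $f$ be the $R$-trapezoid with plateau $[1,\ell]$. The profiles $\alpha f$ and $\theta$ agree outside a set $\Lambda$ of $m=2R-2$ sites. Expanding the phase factor on each of these sites gives
\begin{equation}
v_{\alpha f}=\sum_{A\subset\Lambda}a_A\,v_{\theta+\pi1_A},\qquad\sum_A|a_A|^2=1 .
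\end{equation}
By \eqref{eq:S} and the Cauchy--Schwarz inequality, $S(\alpha f)\leq\sum_AS(\theta+\pi1_A)$.

All the profiles $\theta+\pi1_A$ have $b\leq U/2+8(m+1)$. Applying \eqref{eq:cubic} at most $m$ times to each term, and using $S\leq1$, we find
\begin{equation}\label{eq:compare}
S(\alpha f)\leq C\,S(\theta)^{1/3^m},
\end{equation}
where $C$ depends only on $U$ and $R$. The right-hand side is concave in $S(\theta)$, so the inequality survives flux averaging and the limit $L\to\infty$. With \eqref{eq:su2},
\begin{equation}
\tfrac12\leq1-\pi\|q(f)\Omega\|\leq\omega\bigl(e^{\ii\alpha q(f)}\bigr)
\leq C\,\omega\bigl(e^{\ii\alpha Q_\ell}\bigr)^{1/3^m}.
\end{equation}
Neither $C$ nor $m$ depends on $\ell$ or $\alpha$. This proves Theorem~2.

\section{Further properties}\label{sec:further}

\subsection{Other boundary conditions}

The flux average can be replaced by a charge gap. Let $\omega$ be any half-filled state that is invariant under translations and gauge transformations. We say that it has a \emph{charge gap} $\Delta>0$ if it is a ground state of $H-\mu\sum_jq_j$ on the infinite chain for all $|\mu|\leq\Delta$.

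\paragraph{Theorem 3.}
\emph{The conclusion of Theorem~1 holds for every such state with a charge gap. If the state is a limit of periodic ring ground states $\Phi$, then the conclusion of Theorem~2 holds as well.}

\medskip
Grover proved that for $U>4(1+\sqrt2)$, adding or removing $r$ electrons at half filling costs at least $r\Delta$, with $\Delta>0$ independent of $L$ \cite{Grover}. In that range, Theorem~3 applies unconditionally to limits of periodic ground states with $M=L/2$. The Lieb--Wu solution gives a gap for all $U>0$, but we do not prove this here.

\paragraph{Bounded fluctuations.}
We write $H$ also for the GNS Hamiltonian. It is at least $2\Delta$ on vectors of charge $\pm2$. For real $f$, \eqref{eq:cont} gives
\begin{equation}
[\eta^+(f),[H,\eta^-(f)]]=\sum_j\nabla f_j\,\bigl(f_{j+1}K_j-f_jK_j^\dagger\bigr).
\end{equation}
The expectation value is $\frac t2\|\nabla f\|^2$ by translation invariance, so that
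\begin{equation}\label{eq:gap}
\|\eta^\pm(f)\,\Omega\|^2\leq\frac{t}{4\Delta}\,\|\nabla f\|^2 .
\end{equation}
This bound replaces \eqref{eq:hbound} and \eqref{eq:KK} in Section~\ref{sec:bounded}, all of whose conclusions follow. The argument of Section~\ref{sec:parity} then proves the second statement. By $SU(2)$ invariance, $q(f)\Omega$ also lies in the spectral subspace $H\geq2\Delta$.

\paragraph{Ward identity.}
It remains to prove \eqref{eq:key}. Let $g_j=\max(0,1-|j|/R)$ and
\begin{equation}
\yang_g=\sum_jg_j^2I_j+\ii U\sum_{i,j}\sgn(i-j)\,g_ig_j\,\eta_i^+\eta_j^- .
\end{equation}
We compute $[H,\yang_g]$ as in \eqref{eq:cont}--\eqref{eq:bilocal}. The terms $g_j^2D_j$ cancel, and two kinds of terms remain. The first are local operators whose coefficients have an absolute sum of order one. The second, after moving $\eta^\pm$ to the right, are multiples of
\begin{equation}
\sum_i\nabla g_i\,\beta_i^\mp\,\eta^\pm(g^{(i)}),\qquad g^{(i)}_j=\sgn(i-j)\,g_j .
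\end{equation}
The reordering only adds terms of the first kind. Since $\|\nabla g^{(i)}\|$ is bounded, \eqref{eq:gap} gives $\|H\yang_g\Omega\|=O(1)$.

Choose $f$ of finite support with $f_j=j/R$ for $|j|\leq R$ and $\|\nabla f\|^2=O(1/R)$. Then
\begin{equation}
\bigl|\omega([q(f),\yang_g])\bigr|\leq\Delta^{-1}\|q(f)\Omega\|\,\|H\yang_g\Omega\|\longrightarrow0 .
\end{equation}
On the other hand, direct evaluation gives
\begin{equation}
\omega([q(f),\yang_g])=\frac{\ii}{R}\Bigl(t\sum_jg_j^2+2U\sum_{i,j}|i-j|\,g_ig_j\,\ev{\xi_i-\xi_{i-1},\xi_j-\xi_{j-1}}\Bigr).
\end{equation}
We sum by parts in both indices. The mixed difference of $|i-j|g_ig_j$ is $-2g_i^2\delta_{ij}+O(1/R)$, and it is supported in $|i|,|j|\leq R$. Since $\ev{\xi_0,\xi_r}\to0$, the double sum equals $-2\|\xi\|^2\sum_jg_j^2+o(R)$. As $\sum_jg_j^2\sim2R/3$, we obtain \eqref{eq:key}. This proves Theorem~3.

\subsection{Full counting statistics}

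We have determined the second moment of $Q_\ell$, but not its whole distribution or the value of the parity order parameter. We close with a conjecture for these, which we have not been able to prove.

The integral \eqref{eq:bessel} is the trace of the operator on $L^2(0,1)$ with kernel
\begin{equation}
\mathcal{B}(r,s)=\sqrt{rs}\int_0^\infty dz\,\frac{z\,J_0(zr)J_0(zs)}{\cosh^2(Uz/4)}\,.
\end{equation}
At zero magnetization we conjecture that
\begin{equation}\label{eq:conj}
\lim_{\ell\to\infty}\omega\bigl(e^{\ii\alpha Q_\ell}\bigr)=\det\bigl(1-\sin^2(\alpha/2)\,\mathcal{B}\bigr)^2 .
\end{equation}
At order $\alpha^2$ this agrees with \eqref{eq:bessel}. The eigenvalues of $\mathcal{B}$ are smaller than one, so the right-hand side is positive, as Theorem~2 requires. Determinants of this form describe the octagon of planar $\mathcal{N}=4$ gauge theory \cite{Coronado,KPS,BK}, where they arise as sums over $\mathfrak{su}(2|2)$ bound states. The fused R-matrices of \cite{BLN} may therefore be a useful tool for proving \eqref{eq:conj}.

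\end{document}
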